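\documentclass{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Rough driving functions and H\"older slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Loewner equation produces a simple curve when its driving function has $\Lip(1/2)$ norm less than $4$, and also, almost surely, when it is a Brownian motion of speed $\kappa<4$. We prove a deterministic theorem that lies behind both facts. We show that Lind's constant $4$ remains valid when the supremum in the $\Lip(1/2)$ norm is replaced by a quadratic mean over dyadic partitions: every function of mean norm less than $4$ generates a simple curve whose complement is a H\"older domain. The constant is sharp, and Brownian paths have finite mean norm. We derive this from a criterion that involves only the real Loewner flow. The criterion holds for $\sqrt{\kappa}B$ exactly when $\kappa<4$, and its conclusion survives every perturbation of small mean norm. These results supply the sufficient conditions for H\"older geometry that were asked for by Kinneberg.
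\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $\Hy$ be the upper half-plane, and let $\lambda \colon [0,1] \to \R$ be continuous. Solving the Loewner equation
\begin{equation} \label{LE}
\partial_t g_t(z) = \frac{2}{g_t(z) - \lambda_t}, \qquad g_0(z) = z,
\end{equation}
gives conformal maps $g_t$ from a decreasing family of domains $\Omega_t = \Hy \setminus K_t$ onto $\Hy$. A basic problem is to read off from the driving function $\lambda$ whether the hulls $K_t$ are traced by a curve, whether this curve is simple, and how regular the domains are.

Two answers are classical. One is deterministic and requires $\lambda$ to have small $\Lip(1/2)$ norm. The other is probabilistic and takes $\lambda$ to be a Brownian motion. Brownian paths are not in $\Lip(1/2)$, and the two results have had separate proofs. In this paper we find a property of an individual driving function that holds in both situations, up to the critical constant in each, and that forces the domains $\Omega_t$ to be H\"older domains slit by a simple curve.

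\subsection{Background}

Write $f_t = g_t^{-1}$. The chain is \emph{generated by a curve} $\gamma \colon [0,1] \to \overline{\Hy}$ if $\Omega_t$ is the unbounded component of $\Hy \setminus \gamma[0,t]$ for every $t$. We follow \cite{Kin15} in the first part of the next definition.

\begin{definition}
The domain $\Omega_t$ is a \emph{$(\beta,C_0)$-H\"older domain} if
$$|f_t(w)-f_t(w')| \leq C_0 \max\{|w-w'|^{\beta}, |w-w'|\} \quad \text{for all } w,w' \in \Hy.$$
We say that $\lambda$ \emph{generates a H\"older slit} if its chain is generated by a simple curve $\gamma$ with $\gamma(0,1] \subset \Hy$, and $\Omega_1$ is a $(\beta,C_0)$-H\"older domain for some $0<\beta \leq 1$ and $C_0>0$.
\end{definition}

Let $\|\lambda\|_{1/2} = \sup_{s<t} |\lambda_t-\lambda_s|/\sqrt{t-s}$, and let $B$ be a standard Brownian motion. The two classical results are the following.

\begin{theorem}[Marshall--Rohde \cite{MR05}, Lind \cite{Lin05}] \label{MRL}
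If $\|\lambda\|_{1/2}<4$, then $\lambda$ generates a quasislit, and in particular a simple curve. Every quasislit has a driving function with $\|\lambda\|_{1/2}<\infty$.
\end{theorem}

\begin{theorem}[Rohde--Schramm \cite{RS05}] \label{RS}
If $\kappa<4$, then $\sqrt{\kappa}B$ almost surely generates a H\"older slit.
\end{theorem}

Kinneberg showed that H\"older geometry accounts for the modulus of continuity of Brownian motion.

\begin{theorem}[Kinneberg {\cite[Theorem 1.7]{Kin15}}] \label{Kin}
If $\lambda$ generates a H\"older slit, then $|\lambda_t-\lambda_s| \leq C\sqrt{|t-s|\log(1/|t-s|)}$ for $|t-s| \leq 1/2$.
\end{theorem}

He posed the opposite direction as the main open problem: find regularity assumptions, weaker than a bound on $\|\lambda\|_{1/2}$, under which the domains are H\"older. Other deterministic conditions for a curve are known. They concern functions of finite energy \cite{FS17}, certain functions of bounded variation \cite{STW19}, and local $\Lip(1/2)$ bounds \cite{LMR10, ZZ18}. Brownian paths satisfy none of them. For rough functions, the closest work is that of Friz and Shekhar \cite{FS17}. They bound $f_t'$ pathwise when the quadratic variation grows at rate less than $2$, and then obtain the curve by a martingale argument. Semimartingale drivers are studied further in \cite{MSY}, and perturbations of $\kappa$ in \cite{JVRW14, FTY21}.

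Our first result says that the $\Lip(1/2)$ bound in Theorem \ref{MRL} is needed only on average. Extend $\lambda$ to $\R$ so that it is constant on either side of $[0,1]$. For an interval $I$, let $cI$ be the concentric interval of length $c|I|$, and put
$$a_I(\lambda) = \sup \left\{ \frac{|\lambda_t-\lambda_s|}{\sqrt{t-s}} : s,t \in 7I, \ t-s \geq |I| \right\}.$$
A \emph{dyadic partition} is a partition obtained from any interval of length $2$ by finitely many bisections. Partitions and intervals obtained in this way from $[0,2]$ are called \emph{standard}.

\begin{definition}
For $\sigma>0$ and $D \geq 1$, we call $\lambda$ \emph{$(\sigma,D)$-regular} if
$$\sum_{I \in \cP} a_I(\lambda)^2 \leq \sigma^2 (\#\cP + D)$$
for every dyadic partition $\cP$. The \emph{mean norm} $\|\lambda\|_*$ is the infimum of those $\sigma$ for which this holds with some $D$.
\end{definition}

The mean norm is a semi-norm, and $\|\lambda\|_* \leq \|\lambda\|_{1/2}$. We will see that it vanishes on functions of finite energy.

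\begin{theorem} \label{mean}
If $\|\lambda\|_* < 4$, then $\lambda$ generates a H\"older slit. This fails for some $\lambda$ with $\|\lambda\|_*=4$. Moreover, there is an absolute constant $C$ such that $\|B\|_* \leq C$ almost surely.
\end{theorem}

Thus a single condition on the size of the increments yields the simple curve in Theorem \ref{MRL}, with the same constant, and also Theorem \ref{RS} for small $\kappa$. To reach all $\kappa<4$, we use a more flexible condition.

A \emph{trajectory} of $\lambda$ on $[s,\tau] \subset [0,1]$ is a continuous function $Z=X+iY$, with values in $\overline{\Hy} \setminus \{0\}$, such that
\begin{equation} \label{traj}
Z_t = Z_s + \int_s^t \frac{2\,du}{Z_u} - (\lambda_t-\lambda_s).
\end{equation}
It is \emph{real} if $Y=0$. A real trajectory records the position of a boundary point relative to the driving function. We allow such trajectories to be restarted, at a price.

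\begin{definition} \label{repdef}
Let $J_k = [t_k,t_k+r_k^2]$, $1 \leq k \leq m$, be non-overlapping standard intervals in $[0,1]$, listed from left to right, and put $t_{m+1}=1$. A \emph{broken trajectory} with these restarts is a function $X$ that agrees on each $[t_k,t_{k+1})$ with the real trajectory started at time $t_k$ from $r_k$ or from $-r_k$. With $x_1=1$ and $x_k = |X(t_k-)|$ for $k \geq 2$, its \emph{energy} and \emph{cost} are
$$\cE(X) = \int_{t_1}^1 \frac{dt}{X_t^2}, \qquad \cost(X) = \sum_{k=1}^m \Big( 1+\log^+ \frac{x_k}{r_k} \Big).$$
For $R,D \geq 1$, we call $\lambda$ \emph{$(R,D)$-repelling} if no real trajectory started from $\pm\sqrt{|J|}$ at the left end of a standard interval $J \subset [0,1]$ reaches $0$ by time $1$, and every broken trajectory satisfies
\begin{equation} \label{rep}
\cE(X) \leq R\,(\cost(X)+D).
\end{equation}
It is \emph{repelling} if this holds for some $R$ and $D$.
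\end{definition}

The inequality \eqref{rep} with $m=1$ is necessary for a H\"older slit, and the same inequality for all $m$ is sufficient.

\begin{theorem} \label{main}
Let $\lambda \colon [0,1] \to \R$ be continuous.
\begin{enumerate}[\upshape (i)]
\item If $\lambda$ generates a H\"older slit, then there are $R$ and $D$ such that \eqref{rep} holds whenever $m=1$.
\item If $\lambda$ is $(R,D)$-repelling, then it generates a H\"older slit. More precisely, there are $\e,\beta>0$, depending only on $R$, such that $\lambda+h$ generates a H\"older slit for every $(\e,D)$-regular $h$. All of its domains $\Omega_t$ are $(\beta,C_0)$-H\"older domains, where $C_0$ depends only on $R$ and $D$.
\item If $\mu$ and $\tilde{\mu}$ both arise as in \textup{(ii)}, with the same $R$ and $D$, and $\|\mu-\tilde{\mu}\|_\infty \leq 1$, then their curves satisfy
$$\|\gamma-\tilde{\gamma}\|_\infty \leq C(R,D)\, \|\mu-\tilde{\mu}\|_\infty^{\beta/(1+\beta)}.$$
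\end{enumerate}
\end{theorem}

This criterion detects both critical constants.

\begin{theorem} \label{which}
\begin{enumerate}[\upshape (i)]
\item If $\lambda$ is $(\sigma,D)$-regular with $\sigma<4$, then it is $(R,D)$-repelling, where $R$ depends only on $\sigma$. Every repelling function has finite mean norm.
\item If $0<\kappa<4$, then $\sqrt{\kappa}B$ is almost surely $(R,D)$-repelling, with $R$ depending only on $\kappa$ and $D$ random. If $\kappa \geq 4$, then almost surely it is not repelling.
\end{enumerate}
\end{theorem}

Part (i) has the same form as Theorem \ref{MRL}. It shows that the functions of finite mean norm are exactly the multiples of repelling functions. Since Theorem \ref{main} is deterministic, it applies to random drivers that have no martingale structure and to perturbations that depend on the whole path.

\begin{corollary} \label{cor}
\begin{enumerate}[\upshape (i)]
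\item There is $\kappa_0>0$ such that every continuous centered Gaussian process with $\Var(\int_0^1 \phi\, d\lambda) \leq \kappa_0 \int_0^1 \phi^2\,dt$ for all step functions $\phi$ almost surely generates a H\"older slit.
\item For $0 \leq \kappa<4$ there is $\e(\kappa)>0$ such that, almost surely, $\sqrt{\kappa}B+h$ generates a H\"older slit for every $h$ with $\|h\|_*<\e(\kappa)$.
\end{enumerate}
\end{corollary}

In (ii) one may take any $h$ of small $\Lip(1/2)$ norm. One may also take a small multiple of a Lipschitz function of $\tilde{B}$, or of the running maximum of $\tilde{B}$, where $\tilde{B}$ is a Brownian motion coupled with $B$ in an arbitrary way.

Some of our tools have clear precedents. The use of the real flow to exclude collisions goes back to \cite{MR05, Lin05}, and the way the constant $4$ arises in Lemma \ref{descent} is an integrated form of arguments in \cite{Lin05, ZZ18}. Replacing a condition at every scale by an averaged one is familiar from the mean porosity of Koskela and Rohde \cite{KR97}. Random translation of the dyadic grid is borrowed from harmonic analysis; see \cite{GJ82}.

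Section \ref{prelim} contains basic estimates for trajectories and for the mean norm. We prove Theorem \ref{main} in Section \ref{secmain}. Section \ref{secfour} treats the constant $4$ and completes the proof of Theorem \ref{mean}, and Section \ref{secBM} is devoted to Brownian motion.

\section{Preliminaries} \label{prelim}

Intervals are closed, and neighboring intervals of a partition share an endpoint. The two halves of an interval are its \emph{children}, and it is their \emph{parent}. We write $\osc_I \lambda$ for the oscillation of $\lambda$ on $I$, and $\Delta_I\lambda$ for its increment over $I$. The notation $\lesssim$ indicates an inequality up to a constant factor, whose dependence is specified in each proof.

Besides standard facts about \eqref{LE}, for which see \cite[Chapter 4]{Law05}, we use three published results.
\begin{enumerate}[(a)]
\item If $\gamma(t) = \lim_{y \downarrow 0} f_t(\lambda_t+iy)$ exists for all $t$ and is continuous, then the chain is generated by $\gamma$ \cite[Theorem 4.1]{RS05}.
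\item If $|f_t'(w)| \leq C_1 \max\{(\im w)^{\beta-1},1\}$ on $\Hy$, then $\Omega_t$ is a $(\beta,C_0)$-H\"older domain, with $C_0$ depending only on $\beta$ and $C_1$ \cite[Lemma 2.7]{Kin15}.
\item If $\Omega_1$ is a $(\beta,C_0)$-H\"older domain and $0 \leq s<1$, then $g_s(\Omega_1)$ is a $(\beta/2,C)$-H\"older domain, with $C$ depending only on $\beta$, $C_0$ and $\diam(K_1)$ \cite[Lemma 3.2]{Kin15}. Here the H\"older condition refers to the map $g_s \circ f_1$.
\end{enumerate}

\subsection{Trajectories}

For $z \in \Omega_\tau$, the function $Z_t = g_t(z)-\lambda_t$ is a trajectory on $[0,\tau]$. Differentiating \eqref{LE} gives the familiar formulas
\begin{equation} \label{formulas}
\frac{d}{dt} \log Y_t = -\frac{2}{|Z_t|^2}, \qquad \frac{d}{dt} \log \frac{Y_t}{|g_t'(z)|} = -\frac{4Y_t^2}{|Z_t|^4}.
\end{equation}
The first holds for every non-real trajectory. In particular, $-4 \leq (Y^2)' \leq 0$ for all trajectories.

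\begin{lemma} \label{move}
If $Z$ is a trajectory of $\lambda$ on $[u,t]$ and $\omega = \osc_{[u,t]}\lambda$, then
$$|X_t| \geq |X_u| - \omega \quad \text{and} \quad \big| |Z_t|-|Z_u| \big| \leq \omega + 5\sqrt{t-u}.$$
\end{lemma}

\begin{proof}
The drift $2X/|Z|^2$ of $X$ has the sign of $X$, which gives the first inequality. The drift is also at most $2/|X|$ in absolute value. Considering the last time at which $|X| \leq |X_u|+\sqrt{t-u}$, we find $|X_t| \leq |X_u| + \omega + 3\sqrt{t-u}$. Finally, $0 \leq Y_u-Y_t \leq 2\sqrt{t-u}$.
\end{proof}

\subsection{The mean norm}

Two points of $7I$ at distance less than $|I|$ are both at distance between $|I|$ and $2|I|$ from some third point of $7I$. It follows that
\begin{equation} \label{osc}
a_I(\lambda) \leq \frac{\osc_{7I}\lambda}{\sqrt{|I|}} \leq 3a_I(\lambda).
\end{equation}
Up to a constant factor, regularity can be tested on increments over standard intervals.

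\begin{lemma} \label{incr}
Suppose that $\sum_{J \in \cQ} (\Delta_J\lambda)^2/|J| \leq A^2(\#\cQ+D)$ for every standard partition $\cQ$. Then $\lambda$ is $(CA,D)$-regular, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
All implicit constants are absolute. Let $\cP$ be a dyadic partition with $n$ intervals. For $I \in \cP$, choose $s_I,t_I \in 7I$ with $\lambda(t_I)-\lambda(s_I) = \osc_{7I}\lambda$. For $j \geq 0$, round these points down to multiples $s_I^j$ and $t_I^j$ of $2^{-j}|I|$. The rounded points lie in $9I$.

Let $\cQ_j$ be the standard partition obtained by bisecting exactly those standard intervals $J$ whose interior contains some $s_I^i$ or $t_I^i$ with $i \leq j$. If such a $J$ has $|J| \geq |I|$, then it meets $9I'$, where $I' \supset I$ is the interval of length $|J|$ that occurs in the construction of $\cP$. There are $2n-1$ possible intervals $I'$. Otherwise $2^{-j}|I|<|J|<|I|$, and $J$ contains $s_I$ or $t_I$. Hence $\#\cQ_j \lesssim (j+1)n$.

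Let $F_j$ interpolate $\lambda$ linearly between the endpoints of $\cQ_j$ and agree with $\lambda$ outside $[0,2]$. By hypothesis, $\int |F_j'|^2 \lesssim (j+1)A^2(n+D)$. We have
$$\osc_{7I}\lambda \leq \big|F_0(t_I^0)-F_0(s_I^0)\big| + \sum_{j \geq 1} \Big( \big|F_j(t_I^j)-F_j(t_I^{j-1})\big| + \big|F_j(s_I^j)-F_j(s_I^{j-1})\big| \Big).$$
Each increment of $F_j$ here is taken over a subinterval of $9I$ of length at most $9 \cdot 2^{-j}|I|$. By H\"older's inequality, it is at most
$$9 \cdot 2^{-j/3} |I| \inf_I \big( \mathcal{M}|F_j'|^{3/2} \big)^{2/3},$$
where $\mathcal{M}$ is the uncentered Hardy--Littlewood maximal operator. The intervals of $\cP$ do not overlap, and $\mathcal{M}$ is bounded on $L^{4/3}$. Minkowski's inequality therefore gives
$$\Big( \sum_{I \in \cP} \frac{(\osc_{7I}\lambda)^2}{|I|} \Big)^{1/2} \lesssim \sum_{j \geq 0} 2^{-j/3} \|F_j'\|_{L^2} \lesssim A\sqrt{n+D}.$$
Now apply \eqref{osc}.
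\end{proof}

If $\int |\lambda'|^2<\infty$, then the hypothesis holds for every $A>0$ with a suitable $D$, so $\|\lambda\|_*=0$. The lemma also applies readily to random functions.

\begin{lemma} \label{gauss}
Let $\lambda$ be a continuous centered Gaussian process with $\Var(\int_0^1 \phi\,d\lambda) \leq \kappa \int_0^1 \phi^2\,dt$ for all step functions $\phi$. Then $\|\lambda\|_* \leq C\sqrt{\kappa}$ almost surely, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For a standard partition $\cQ$ with $n$ intervals, the Gaussian vector $v_\cQ = (\Delta_J\lambda/\sqrt{|J|})_{J \in \cQ}$ has covariance at most $\kappa$ times the identity. Hence $\E \exp(|v_\cQ|^2/4\kappa) \leq 2^{n/2}$. There are at most $4^n$ such partitions, and $4\sqrt{2}<e^2$. Thus $\sum_\cQ \exp(|v_\cQ|^2/4\kappa - 2\#\cQ)$ has finite expectation. Almost surely, then, there is $D$ with $|v_\cQ|^2 \leq 8\kappa(\#\cQ+D)$ for all $\cQ$, and Lemma \ref{incr} applies.
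\end{proof}

\section{Repelling functions and H\"older slits} \label{secmain}

In this section we prove Theorem \ref{main}. By \eqref{formulas}, the H\"older property amounts to a bound for $\int |Z|^{-2}$ in terms of $\int Y^2|Z|^{-4}$. In other words, a trajectory should not spend almost all of its intrinsic time at a small angle with the real line. The proof has three steps.
\begin{enumerate}[(i)]
\item We measure intrinsic time by the size of a dyadic partition adapted to $|Z|$.
\item On short strings of intervals where the angle and the perturbation are small, we compare $Z$ with a real trajectory of $\lambda$.
\item We join these real trajectories into a broken one. If the exceptional intervals were rare, it would have large energy and small cost.
\end{enumerate}
We first check that repelling functions are regular.

\begin{lemma} \label{repreg}
If $\lambda$ is $(R,D)$-repelling, then it is $(\sigma,D)$-regular, where $\sigma$ depends only on $R$.
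\end{lemma}

\begin{proof}
By Lemma \ref{incr}, it suffices to bound $\sum_k (\Delta_{J_k}\lambda)^2/|J_k|$ by a multiple of $m+D$ when the standard intervals $J_1,\ldots,J_m$ partition $[0,1]$. Let $X$ be the broken trajectory with these restarts that has the sign of $\Delta_{J_k}\lambda$ on $J_k$. Put $E_k = \int_{J_k} X^{-2}$ and $x_{m+1}=|X_1|$. By \eqref{traj} and the Cauchy--Schwarz inequality,
\begin{equation} \label{CS}
x_{k+1} + |\Delta_{J_k}\lambda| = r_k + \int_{J_k} \frac{2\,dt}{|X_t|} \leq r_k \big(1+2\sqrt{E_k}\big).
\end{equation}
Set $r_0=1$. If $r_k<r_{k-1}$, then $\log_2(r_{k-1}^2/r_k^2)$ standard intervals in $[0,1]$ with left endpoint $t_k$, of lengths at most $r_{k-1}^2$, were bisected to produce $J_k$. There were $m-1$ bisections in all, so $\sum_k \log^+(r_{k-1}/r_k) \leq m$. With \eqref{CS}, this gives
$$\cost(X) \leq 2m + 2\sum_k \sqrt{E_k} \leq 2m + 2\sqrt{m\,\cE(X)}.$$
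Inserting this in \eqref{rep} yields $\cE(X) \leq 8R^2(m+D)$. By \eqref{CS} again, the sum in question is at most $2m+8\cE(X)$.
\end{proof}

The next lemma is the heart of the argument. It applies to real and non-real trajectories alike.

\begin{lemma} \label{key}
For each $R \geq 1$ there are $\e,C>0$ with the following property. Let $\lambda$ be $(R,D)$-repelling, let $h$ be $(\e,D)$-regular, and let $Z$ be a trajectory of $\lambda+h$ on $[s,\tau]$. Put
$$V = \int_s^\tau \frac{dt}{|Z_t|^2}, \qquad W = \int_s^\tau \frac{Y_t^2}{|Z_t|^4}\,dt, \qquad \Lambda = D + W + \log^+\frac{1}{|Z_s|}.$$
Then $V \leq C\Lambda$ and $\min_{[s,\tau]}|Z| \geq e^{-C\Lambda}$.
\end{lemma}

\begin{proof}
Implicit constants depend only on $R$. In particular, they do not depend on the parameters $L$, $M$, $\eta$ and $\e \leq 1$, which we choose at the end.

Starting from $[0,2]$, bisect an interval $I$ whenever $|Z_t|^2<|I|$ for some $t \in I \cap [s,\tau]$. This produces a standard partition $\cP$ with
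\begin{equation} \label{lower}
|Z_t| \geq \sqrt{|I|} \quad \text{for } I \in \cP \text{ and } t \in I \cap [s,\tau].
\end{equation}
Let $N = \#\cP+D$. Then $V \leq N$ and $|Z|^2 \geq 2^{-N}$, so it suffices to prove $N \lesssim \Lambda$. We may assume that $[0,2]$ was bisected.

Put $\alpha_I = 1+a_I(\lambda)+a_I(h)$. By Lemma \ref{repreg}, there is $A \geq 1$, depending only on $R$, such that
\begin{equation} \label{alpha}
\sum_{I \in \cP} \alpha_I^2 \leq A^2N.
\end{equation}
The parent of $I \in \cP$ lies in $3I$ and contains a time in $[s,\tau]$ at which $|Z|^2<2|I|$. Lemma \ref{move} and \eqref{osc} therefore give
\begin{equation} \label{upper}
|Z_t| \leq 15\alpha_I\sqrt{|I|} \quad \text{for } I \in \cP \text{ and } t \in 7I \cap [s,\tau].
\end{equation}

\smallskip
\emph{Step 1: We claim that}
\begin{equation} \label{count}
N \lesssim V+\Lambda.
\end{equation}
At most $N/4$ intervals have $\alpha_I>2A$. The others are of three kinds.

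If $s \in 7I$, then $|Z_s|^2 \lesssim |I| \leq 1$ by \eqref{upper}. There are at most eight such intervals of each length, so their number is $\lesssim \Lambda$.

If $I \subset [s,\tau]$, then $\int_I |Z|^{-2} \gtrsim 1$ by \eqref{upper}. The number of these is $\lesssim V$.

In the remaining case, $7I$ lies to the right of $s$, and $\tau$ belongs to the parent of $I$. Then $[\tau-|I|,\tau-|I|/2] \subset 7I \cap [s,\tau]$, and the integral of $|Z|^{-2}$ over this window is $\gtrsim 1$. Windows of different lengths do not overlap, and each length occurs for at most four intervals $I$. Their number is again $\lesssim V$. This proves \eqref{count}.

\smallskip
\emph{Step 2: Blocks.} Let $\cP_0$ consist of the intervals of $\cP$ that lie in $[s,\tau]$. The other intervals contribute at most $2$ to $V$, so by \eqref{count} we may assume that $\cP_0$ is non-empty. Let $L,M \geq 1$ be integers, and put
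$$\eta = \frac{1}{8L(15M)^L}.$$
Call $I \in \cP_0$ \emph{good} if $\alpha_I \leq M$, $a_I(h) \leq \eta$, and $Y \leq \eta\sqrt{|I|}$ on $I$. Otherwise call it \emph{bad}.

The first condition fails for at most $A^2N/M^2$ intervals, and the second for at most $\e^2N/\eta^2$. Suppose that the first holds and the third fails. By \eqref{formulas} and \eqref{lower}, we have $Y \geq e^{-2}\eta\sqrt{|I|}$ throughout $I$. By \eqref{upper}, the contribution of $I$ to $W$ is then $\gtrsim \eta^2/M^4$.

Let each bad interval form a \emph{block} by itself. Cut each maximal string of consecutive good intervals into blocks of $L$ intervals, the last of which may be shorter. The number $m$ of blocks satisfies $1 \leq m \leq N$ and
\begin{equation} \label{blocks}
m \lesssim \Big( \frac{1}{L} + \frac{1}{M^2} + \frac{\e^2}{\eta^2} \Big) N + \frac{M^4}{\eta^2}\Lambda.
\end{equation}
Let $J_k=[t_k,t_k+r_k^2]$ be the first interval of the $k$-th block. On a good interval we have $|X| \geq \sqrt{|I|}/2$, so $X$ has constant sign on each good block. Let $U$ be the broken trajectory of $\lambda$ with restarts $J_k$ that has this sign on good blocks and is positive on bad ones. We claim that
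\begin{equation} \label{shadow}
|U| \leq 2|Z| \quad \text{on every good block},
\end{equation}
where at the right end of the block $U$ stands for its left limit.

Suppose that the $k$-th block is good and, without loss of generality, that $X>0$ there. Let $\Sigma$ be the sum of $\sqrt{|I|}$ over its intervals. By \eqref{osc}, the oscillation of $h$ on the block is at most $3\eta\Sigma$. The function $\Phi = U-X-(h-h(t_k))$ satisfies
$$\Phi(t_k) = r_k-X(t_k) \leq Y(t_k) \leq \eta\Sigma, \qquad \Phi' = \Big( \frac{2}{U}-\frac{2}{X} \Big) + \frac{2Y^2}{X|Z|^2}.$$
Whenever $\Phi>3\eta\Sigma$, we have $U>X$, and the term in parentheses is negative. The integral of the last term over a good interval $I$ is at most $4\eta^2\sqrt{|I|} \leq 2\eta\sqrt{|I|}$. Hence $\Phi \leq 5\eta\Sigma$, and so $U \leq X+8\eta\Sigma$ on the block.

Applying \eqref{lower} and \eqref{upper} at a common endpoint shows that $\sqrt{|I|}$ changes by a factor of at most $15M$ from one good interval to the next. Thus $\Sigma \leq L(15M)^L|Z|$ throughout the block, and \eqref{shadow} follows from the choice of $\eta$.

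\smallskip
\emph{Step 3: The cost of $U$.} Let $k \geq 2$. If the $(k-1)$-st block is good, then \eqref{shadow} and \eqref{upper} give $x_k \leq 30\alpha_{J_k}r_k$. If it is bad, then it equals $J_{k-1}$. In that case Lemma \ref{move}, \eqref{osc}, \eqref{lower} and \eqref{upper} give
$$x_k \leq 6\alpha_{J_{k-1}}r_{k-1} \leq 6\alpha_{J_{k-1}}|Z(t_k)| \leq 90\,\alpha_{J_{k-1}}\alpha_{J_k}r_k.$$
For $k=1$, either $t_1=s$, or $s$ lies in the interval of $\cP$ that precedes $J_1$. Since every $\alpha_I$ is at most $A\sqrt{N}$, in both cases \eqref{lower} and \eqref{upper} give $|Z_s| \lesssim Nr_1$. Using \eqref{alpha} and the Cauchy--Schwarz inequality, we obtain
$$\cost(U) \lesssim \Lambda + \log N + \sum_{k=1}^m \alpha_{J_k} \lesssim \Lambda + \sqrt{mN}.$$

Each bad interval contributes at most $1$ to $V$. By \eqref{shadow} and \eqref{rep},
$$V \leq 2+m+4\cE(U) \lesssim \Lambda+\sqrt{mN}.$$
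Together with \eqref{count}, this gives $N \lesssim \Lambda+\sqrt{mN}$, and hence $N \lesssim \Lambda+m$. Now insert \eqref{blocks}. Choose $L$ and $M$ large, which determines $\eta$, and then choose $\e$ small, all depending only on $R$. The multiple of $N$ on the right is then at most $N/2$, and we conclude that $N \lesssim \Lambda$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We begin with (ii). Let $\e$ and $C$ be as in Lemma \ref{key}, let $\mu=\lambda+h$, and let $g_t$ and $f_t$ be the maps driven by $\mu$. Fix $\tau \in (0,1]$ and $w \in \Hy$, and put $y=\im w$ and $\Upsilon = y|f_\tau'(w)|$. For the trajectory $Z_t = g_t(f_\tau(w))-\mu_t$ on $[0,\tau]$, the formulas \eqref{formulas} give
$$\log(Y_0/y) = 2V, \qquad \log(Y_0/\Upsilon) = 4W, \qquad Y_0^2 \leq y^2+4.$$
If $y \geq 1$, then $|f_\tau'(w)| \leq Y_0/y \leq 3$. If $y<1$, then $Y_0<3$, so $\Lambda \leq D+\log(3/\Upsilon)$. By Lemma \ref{key},
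$$\log(3/y) = 2V+\log(3/Y_0) \leq (2C+1)\big( D+\log(3/\Upsilon) \big).$$
With $\beta=1/(2C+1)$, we have shown that
$$|f_\tau'(w)| \leq 3e^D \max\{y^{\beta-1},1\}.$$
By (b), all $\Omega_t$ are $(\beta,C_0)$-H\"older domains, and each $f_t$ extends continuously to $\overline{\Hy}$. As $y \downarrow 0$, the continuous functions $t \mapsto f_t(\mu_t+iy)$ converge uniformly to $\gamma(t)=f_t(\mu_t)$. By (a), the chain is generated by $\gamma$.

To see that $\gamma$ is simple and that $\gamma(0,1] \subset \Hy$, it suffices to show that $\gamma(t) \in \Omega_s$ whenever $s<t$. For real trajectories $W=0$, so the lower bound in Lemma \ref{key} does not depend on $\tau$. Thus no real trajectory of $\mu$ reaches $0$. Let $z_n=f_t(\mu_t+i/n)$, and put $Z_u^n = g_u(z_n)-\mu_u$ for $s \leq u \leq t$. These trajectories are uniformly bounded, by Lemma \ref{move}. If a subsequence of $Z_s^n$ converges to some $\zeta \in \Hy$, then $\gamma(t)=f_s(\mu_s+\zeta) \in \Omega_s$, as required.

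Suppose not. Then $\im Z_u^n \to 0$ for every $u \in [s,t]$. If a subsequence of $Z_u^n$ had a non-zero limit $x$, then $Z_t^n=i/n$ would converge along it to the value at time $t$ of the real trajectory started from $x$ at time $u$. That value is not $0$. Hence $Z_u^n \to 0$, and
$$\gamma(t) = \lim_n f_u(\mu_u+Z_u^n) = \gamma(u) \quad \text{for all } u \in [s,t].$$
This contradicts $K_s \neq K_t$, and (ii) is proved.

For (iii) we use a standard perturbation estimate; compare \cite{JVRW14}. Let $\delta=\|\mu-\tilde{\mu}\|_\infty$ and $w=\mu_t+iy$, where $\delta \leq y \leq 1$. Run the two Loewner flows backward from $w$ at time $t$, and let $Z$ and $\tilde{Z}$ be the corresponding trajectories. The distance $d$ between the two flow lines grows at rate at most $2(d+\delta)/|Z\tilde{Z}|$. By Gronwall's inequality and \eqref{formulas},
$$|f_t(w)-\tilde{f}_t(w)| \leq \delta \exp \int_0^t \big( |Z_u|^{-2}+|\tilde{Z}_u|^{-2} \big)\,du \leq \frac{3\delta}{y}.$$
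Thus $|\gamma(t)-\tilde{\gamma}(t)| \leq 3C_0y^\beta+3\delta/y$. Take $y=\delta^{1/(1+\beta)}$.

Finally, we prove (i). Suppose that $\lambda$ generates a slit for which $\Omega_1$ is a $(\beta,C_0)$-H\"older domain. Fix $s<1$, and let $G=g_1 \circ f_s$. The domain of $G$ is the complement of a slit attached at $\lambda_s$. Hence for $x \in \R \setminus \{\lambda_s\}$, the real trajectory $X$ started from $x-\lambda_s$ at time $s$ exists up to time $1$, and
$$G'(x) = \exp\Big( -2\int_s^1 \frac{dt}{X_t^2} \Big).$$
Real trajectories do not cross, so $G'$ is increasing on $(\lambda_s,\infty)$. Let $x=\lambda_s+r$ with $0<r \leq 1$, and put $d=G(x)-G(x-r/2)$. Then $d \leq G'(x) \leq 1$, while (c) gives $r/2 \leq Cd^{\beta/2}$ with $C$ independent of $s$ and $r$. Therefore
$$\int_s^1 \frac{dt}{X_t^2} \leq \frac{1}{\beta}\log\frac{2C}{r}.$$
The same holds for $x=\lambda_s-r$, and (i) follows.
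\end{proof}

Combining the last inequality with the computation in \eqref{CS}, for $r=\sqrt{t-s}$, recovers the modulus of continuity in Theorem \ref{Kin}.

\section{Functions of mean norm less than 4} \label{secfour}

We now prove the first assertion of Theorem \ref{which}(i), from which Theorem \ref{mean} will follow. The idea is that a real trajectory can come close to $0$ only if the $\Lip(1/2)$ quotients of $\lambda$ at the intermediate scales have quadratic mean at least about $4$. A broken trajectory of large energy and small cost does this so often that the same lower bound holds for an entire partition.

Throughout this section, $\lambda$ is $(\sigma,D)$-regular with $\sigma<4$, and implicit constants depend only on $\sigma$. Fix an interval $I_* \supset [0,1]$ of length $2$, and consider the intervals obtained from it by repeated bisection. A \emph{tree} is a finite family of such intervals that contains $I_*$ and the parent of each of its other members. Bisecting exactly the members of a tree $\cS$ produces a dyadic partition with $\#\cS+1$ intervals. A \emph{chain} is a sequence $I_1 \supset \cdots \supset I_k$ in which each interval is a child of the preceding one.

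\begin{definition}
A chain $I_1 \supset \cdots \supset I_k$ is a \emph{descent} if one of the following holds.
\begin{enumerate}[(A)]
\item For some $t \in I_k$, there is a real trajectory $X$ on $[t-|I_1|,t]$ with $X_t^2 \leq |I_k|$.
\item For every $j$, both children $I'$ of $I_j$ satisfy $a_{I'}(\lambda) \geq 4$.
\end{enumerate}
\end{definition}

Note that any chain contained in a descent is again a descent.

\begin{lemma} \label{descent}
There is $C_\sigma$, depending only on $\sigma$, such that if a tree $\cS$ is the disjoint union of $p$ descents and $q$ further intervals, then $\#\cS \leq C_\sigma(p+q+D)$.
\end{lemma}

\begin{proof}
Let $n=\#\cS$, and let $\cP$ be the partition determined by $\cS$. The tree has at most $p+q$ minimal members, so fewer than $p+q$ members have both children in $\cS$. Remove these from the descents and count them among the further intervals. This at most triples $p+q$. We may therefore assume that each member $I_j$ of a descent has a child $I_j' \in \cP$.

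For a descent $I_1 \supset \cdots \supset I_k$, put $b_j = a_{I_j'}(\lambda)+3 \cdot 2^{-(k-j)/2}$. We claim that
\begin{equation} \label{sixteen}
\sum_{j=1}^k b_j^2 \geq 16k-52b_1.
\end{equation}
This is clear in case (B). In case (A), assume by symmetry that $X>0$. Let $r=\sqrt{|I_k|}$, and for $0 \leq u \leq |I_1|$ define
$$H(u) = r+\int_{t-u}^t \frac{2\,dv}{X_v}, \qquad P(u) = 2r+|\lambda_t-\lambda_{t-u}|.$$
Then $X_{t-u}=2/H'(u)$, so \eqref{traj} gives $H+2/H' \leq P$. By the inequality of arithmetic and geometric means, $H'/H \geq 8/P^2$.

If $|I_j|/2 \leq u \leq |I_j|$, then $t$ and $t-u$ lie in $7I_j'$ and $u \geq |I_j'|$. Hence $P(u) \leq b_j\sqrt{u}$. Integrating, and using $H \leq P$, we get
$$8\log 2 \sum_{j=1}^k \frac{1}{b_j^2} \leq \log\frac{H(|I_1|)}{H(0)} \leq \log b_1+\frac{k-1}{2}\log 2.$$
Thus $\sum_j b_j^{-2} \leq k/16+b_1/5$. Since $b^2 \geq 32-256/b^2$ for all $b>0$, we obtain \eqref{sixteen}.

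Let $S^2$ be the sum of the numbers $b_j^2$ over all members of all descents. Summing \eqref{sixteen} and applying the Cauchy--Schwarz inequality gives
$$16(n-q) \leq S^2+52\sqrt{p}\,S \leq (S+26\sqrt{p})^2.$$
On the other hand, the intervals $I_j'$ are distinct members of $\cP$. Regularity and Minkowski's inequality give $S \leq \sigma\sqrt{n+1+D}+\sqrt{18p}$. Therefore
$$(4-\sigma)\sqrt{n} \leq 31\sqrt{p}+4\sqrt{q}+4\sqrt{1+D},$$
which proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{which}(i)}]
The second assertion is Lemma \ref{repreg}. For the first, let $X$ be a broken trajectory whose first $m-1$ pieces do not reach $0$ and whose last piece exists on $[t_m,\tau]$. Write $c=\cost(X)$. We will prove that
\begin{equation} \label{goal}
\int_{t_1}^\tau \frac{dt}{X_t^2} + \log\frac{1}{\inf_{[t_1,\tau]}|X|} \lesssim c+D.
\end{equation}
This suffices. The bound does not depend on $\tau$, so the case $m=1$ shows that no piece ever reaches $0$, and we may then take $\tau=1$ for every $m$.

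\smallskip
\emph{Step 1: The intervals that contain a restart.} Let $d_k=t_k-t_{k-1}$ for $k \geq 2$. We take $I_*=[\theta-1,\theta+1]$, where $\theta$ is chosen uniformly at random in $[0,1]$. Almost surely, no $t_k$ is an endpoint of an interval of the resulting grid. Call a pair $(k,I)$ \emph{unlucky} if $t_k \in I$, $t_{k-1} \notin I$ and $|I|>d_k$. In this case $|I| \leq 1$, and the left endpoint of $I$ lies between $t_{k-1}$ and $t_k$. For given $k$ and $|I|$, this has probability at most $d_k/|I|$. The expected number of unlucky pairs is thus at most $2m$. Fix $\theta$ so that there are at most $2m$ of them and no $t_k$ is an endpoint.

Let $\cT_0$ be the tree of all $I$ such that $t_k \in I$ and $|I| \geq r_k^2$ for some $k$. Assign each $I \in \cT_0$ to the least index $k$ with $t_k \in I$. Then $|I| \geq r_k^2$, because either $t_k$ is the only restart time in $I$, or $I \supset [t_k,t_{k+1}] \supset J_k$.

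At most $2+2\log_2(1/r_1)$ intervals are assigned to $k=1$. Among those assigned to $k \geq 2$, the ones with $x_k^2 \leq |I| \leq d_k$ form a descent of type (A), if there are any. Indeed, we may use $t=t_k$ and the $(k-1)$-st piece of $X$. Each of the others is unlucky or satisfies $r_k^2 \leq |I|<x_k^2$, and the latter holds for at most $1+2\log_2^+(x_k/r_k)$ intervals. Lemma \ref{descent} therefore applies with $p+q \lesssim c$, and gives $\#\cT_0 \lesssim c+D$.

\smallskip
\emph{Step 2: The remaining intervals.} Let $\cT_1$ be the tree of all $I$ such that $t_k \in 3I$ and $|I| \geq r_k^2$ for some $k$. Then $\#\cT_1 \leq 3\#\cT_0$. Let $\cT$ be the tree formed by $\cT_1$ together with all $I$ such that $X_t^2<|I|$ for some $t \in I \cap [t_1,\tau]$. On each interval $I$ of the partition determined by $\cT$, we have $X^2 \geq |I|$. Thus \eqref{goal} will follow from $\#\cT \lesssim c+D$.

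Fix an integer $\ell \geq \max\{10,22C_\sigma\}$. We build a tree $\cS$, starting from $\cT_1$. As long as possible, add to $\cS$ a chain of $\ell$ members of $\cT \setminus \cS$ whose first member has its parent in $\cS$. When this stops, every member of $\cT$ lies fewer than $\ell$ generations below a member of $\cS$. Hence $\#\cT \leq 2^\ell\#\cS$.

We claim that each added chain $I_1 \supset \cdots \supset I_\ell$ is the union of at most two descents and at most nine further intervals. Choose $t \in I_\ell \cap [t_1,\tau]$ with $X_t^2<|I_\ell|$, and let $t_k$ be the last restart time with $t_k \leq t$. The members with $|I_j| \leq t-t_k$ form a descent of type (A), if there are any.

Suppose that there are other members. Then $t_k \in 3I_1$, and since $I_1 \notin \cT_1$, we have $r_k^2>|I_1|$. By Lemma \ref{move},
$$\osc_{[t_k,t]}\lambda \geq r_k-|X_t| \geq \tfrac{1}{2}\sqrt{|I_1|}.$$
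If $|I_j|>t-t_k$ and $I'$ is a child of $I_j$, then $[t_k,t] \subset 7I'$. By \eqref{osc}, we get $a_{I'}(\lambda) \geq 2^{j/2}/6$, which exceeds $4$ when $j \geq 10$. So, apart from at most nine intervals, the other members form a descent of type (B). This proves the claim.

At most $\#\cS/\ell$ chains were added. Lemma \ref{descent} now gives
$$\#\cS \leq C_\sigma \Big( \frac{11\,\#\cS}{\ell}+\#\cT_1+D \Big) \leq \frac{\#\cS}{2}+C_\sigma(\#\cT_1+D).$$
Hence $\#\cT \lesssim \#\cT_1+D \lesssim c+D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mean}}]
The first assertion follows from Theorems \ref{which}(i) and \ref{main}(ii), and the last from Lemma \ref{gauss}. For sharpness we use the familiar example $\lambda_t=-4\sqrt{1-t}$, which has $\|\lambda\|_* \leq \|\lambda\|_{1/2}=4$. The real trajectory $X_t=2\sqrt{1-t}$ reaches $0$ at time $1$, so $\lambda$ does not generate a slit. By the first assertion, $\|\lambda\|_*=4$.
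\end{proof}

\section{Brownian driving functions} \label{secBM}

It remains to decide when $\sqrt{\kappa}B$ is repelling. If $X$ is a real trajectory of $\sqrt{\kappa}B$ started at a fixed time, then $|X|/\sqrt{\kappa}$ is a Bessel process of dimension
$$\delta = 1+4/\kappa.$$
Such a process avoids $0$ when $\delta \geq 2$ and hits $0$ when $\delta<2$. It is stochastically increasing in its starting point. When it starts from $0$, its density at time $1$ is proportional to $x^{\delta-1}e^{-x^2/2}$. For these facts, see \cite[Chapter XI]{RY99}.

The condition $\kappa<4$ means that $\delta>2$. This is what allows us to sum over all restarts, since there are $r^{-2}$ standard intervals of length $r^2$ in $[0,1]$.

\begin{lemma} \label{bessel}
Let $0<\kappa<4$. There are $\theta,\nu>0$ and $q \geq 2+3\nu$, depending only on $\kappa$, with the following property. Let $U$ be the real trajectory of $\sqrt{\kappa}B$ started from $r>0$ at time $0$, and let $E_s=\int_0^s U^{-2}$. Then for $s \geq r^2$ and $0<\rho \leq \infty$,
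$$\E\Big[ e^{\theta E_s}\min\{1,\rho/U_s\}^q \Big] \lesssim \big( \sqrt{s}/r \big)^\nu \min\big\{1,\rho/\sqrt{s}\big\}^{2+3\nu},$$
with implicit constant depending only on $\kappa$.
\end{lemma}

\begin{proof}
Fix $q \in (2,\delta)$ and $0<p<\min\{2,\delta-2\}$, and let $\theta_0=\kappa p(\delta-2-p)/4$. By It\^o's formula, $(r/U_s)^pe^{2\theta_0E_s}$ is a positive local martingale, so its expectation is at most $1$. Also $\E U_s^2=r^2+\kappa\delta s \lesssim s$. The Cauchy--Schwarz inequality gives
$$\E e^{\theta_0E_s} \leq \big( \E(U_s/r)^p \big)^{1/2} \lesssim \big( \sqrt{s}/r \big)^{p/2}.$$
Since $q<\delta$, comparison with the process started from $0$ gives $\E U_s^{-q} \lesssim s^{-q/2}$. Hence
$$\E\min\{1,\rho/U_s\}^q \lesssim \min\{1,\rho/\sqrt{s}\}^q.$$
Choose $\zeta \in (0,1)$ so small that $\nu=\zeta p/2$ satisfies $q(1-\zeta) \geq 2+3\nu$, and put $\theta=\zeta\theta_0$. The lemma follows from H\"older's inequality with exponents $1/\zeta$ and $1/(1-\zeta)$.
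\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{which}(ii)}]
Let $0<\kappa<4$. There are countably many standard intervals, so almost surely none of the real trajectories in Definition \ref{repdef} reaches $0$.

Consider standard intervals $J=[t,t+r^2]$ and $J'=[t',t'+\rho^2]$ in $[0,1]$ with $s=t'-t \geq r^2$. In the notation of Lemma \ref{bessel}, put
$$w(J,J') = (r/\rho)^{2\nu}\,\E\Big[ e^{\theta E_s}\min\{1,\rho/U_s\}^q \Big], \qquad w(J) = r^{2\nu}\,\E e^{\theta E_{1-t}}.$$
That lemma gives $w(J) \lesssim 1$ and
$$w(J,J') \lesssim (r/\rho)^\nu \min\{1,\rho^2/s\}^{1+\nu}.$$
For fixed $J$ and $\rho$, the values of $s$ are at least $r^2$ and are spaced $\rho^2$ apart. The sum of $w(J,J')$ over these values is therefore $\lesssim (r/\rho)^\nu$ if $\rho \geq r$, and $\lesssim (\rho/r)^\nu$ if $\rho<r$. Summing over $\rho$, we find a constant $C_1$, depending only on $\kappa$, such that
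$$w(J) \leq C_1 \quad \text{and} \quad \sum_{J'} w(J,J') \leq C_1 \quad \text{for all } J.$$

Let $b \geq q$. Fix restarts $J_1,\ldots,J_m$ and signs, and let $X$ be the resulting broken trajectory. Then
$$e^{\theta\cE(X)-b\cost(X)} \leq e^{-bm}\,r_1^b\,e^{\theta\cE(X)}\prod_{k=2}^m \min\{1,r_k/x_k\}^q.$$
The pieces of $X$ depend on the increments of $B$ over non-overlapping intervals, so they are independent. The powers of $r_k$ in the weights telescope, and we obtain
$$\E e^{\theta\cE(X)-b\cost(X)} \leq e^{-bm}\,r_1^{b-2\nu}\,w(J_m)\prod_{k=1}^{m-1}w(J_k,J_{k+1}).$$
Now sum over the signs, over $J_m,\ldots,J_1$ in this order, and over $m$. This gives
$$\E\sum_X e^{\theta\cE(X)-b\cost(X)} \leq \sum_{m \geq 1}\big( 2C_1e^{-b} \big)^m \sum_J |J|^{(b-2\nu)/2}.$$
The sum over $J$ converges because $b-2\nu>2$. The sum over $m$ converges if $b$ is large enough, depending only on $\kappa$. Almost surely, then, $\theta\cE(X)-b\cost(X)$ is bounded above over all broken trajectories. This is \eqref{rep} with $R=\max\{1,b/\theta\}$ and a random $D$.

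Now let $\kappa \geq 4$. For $\kappa'>4$, the Bessel dimension is less than $2$. By scaling, the real trajectory of $\sqrt{\kappa'}B$ started from $r$ at time $0$ reaches $0$ before time $1$ with probability tending to $1$ as $r \to 0$. Thus, almost surely, $\|B\|_*<\infty$ and for every rational $\kappa'>4$ some real trajectory of $\sqrt{\kappa'}B$ reaches $0$. Suppose that $\sqrt{\kappa}B$ is repelling for such a path. Take a rational $\kappa'>\kappa$ close to $\kappa$, and apply Lemma \ref{key} with $h=(\sqrt{\kappa'}-\sqrt{\kappa})B$, increasing $D$ if necessary. It shows that no real trajectory of $\sqrt{\kappa'}B$ reaches $0$, which is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Part (i) follows from Lemma \ref{gauss} and Theorem \ref{mean}, as does the case $\kappa=0$ of (ii). For $0<\kappa<4$, combine Theorems \ref{which}(ii) and \ref{main}(ii). The constant $\e$ depends only on $R$, and hence only on $\kappa$. If $\|h\|_*<\e$, then $h$ is $(\e,D)$-regular for all large $D$.
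\end{proof}

The examples listed after the corollary are covered because their oscillation on each interval is at most a small multiple of that of $\tilde{B}$. By \eqref{osc} and Lemma \ref{gauss}, they have small mean norm.

We close with two questions. First, Theorem \ref{main} is not a complete characterization: we have shown that \eqref{rep} is necessary for a H\"older slit only when $m=1$. Is there a geometric description of the slits whose driving functions are repelling? Second, our method stops at $\kappa=4$, since the curves it produces are always simple. Is there a deterministic condition, satisfied by $\sqrt{\kappa}B$ for $\kappa>4$, under which $\Omega_1$ is a H\"older domain?

\end{document}
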